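\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\Cc}{\mathcal{C}_c}
\newcommand{\St}{\mathbf{S}}
\newcommand{\ve}{\varepsilon}
\newcommand{\loc}{\mathrm{loc}}
\DeclareMathOperator{\real}{Re}
\DeclareMathOperator{\imag}{Im}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dist}{dist}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{theorem}{section}
\numberwithin{equation}{section}

\title{A short proof of Stein interpolation for multilinear operators on metric measure spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
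\maketitle

\begin{abstract}
Let $X_0,\dots,X_m$ be metric measure spaces. Grafakos and Ouhabaz extended Stein's interpolation theorem to families of multilinear operators
\[
T_z:\Cc(X_1)\times\cdots\times\Cc(X_m)\to L^1_{\loc}(X_0)
\]
that are only weakly analytic in $z$. We give a short proof of their theorem, with the same constant, which treats all exponents in $(0,\infty]$ together. It rests on two lemmas. The first uses a partition of unity to pass a finite-dimensional analytic family exactly through a given function in $\Cc$. The second is a three lines inequality in $L^q$, proved with geometric means in place of duality. The complex analysis is confined to Hirschman's inequality for scalar analytic functions, whose proof is included.
\end{abstract}

\section{Introduction}\label{sec1}

Complex interpolation derives a scale of inequalities from two endpoint estimates. The Riesz-Thorin theorem does this for one operator, and Stein's theorem \cite{Stein} allows the operator to vary analytically across a strip. Their usual proofs are short because two devices are available: the inputs may be taken to be simple functions, and the norm of the output may be computed by duality.

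In multilinear problems both devices can be missing. The operators are often defined only on continuous functions, and the target is often $L^q$ with $q<1$. The theorem of Grafakos and Ouhabaz \cite[Theorem 3.2]{GO} covers this situation. It concerns $m$-linear operators $T_z$, $0\le\real z\le1$, acting on compactly supported continuous functions on metric measure spaces. Analyticity is required only of the scalar functions
\[
z\mapsto\int_{X_0}T_z(f^1,\dots,f^m)\,w\,d\mu_0 ,
\]
with $w$ bounded and compactly supported, and growth in $z$ is restricted only through integrals over compact sets. The theorem says that bounds
\[
T_{j+iy}:L^{p_j^1}(X_1)\times\cdots\times L^{p_j^m}(X_m)\to L^{q_j}(X_0),
\qquad j=0,1,\quad y\in\RR,
\]
with arbitrary exponents in $(0,\infty]$, imply the interpolated bound for $T_\theta$, $0<\theta<1$. The precise statement is Theorem \ref{main} below. An earlier theorem of Grafakos and Masty\l{}o \cite{GM} allows more general quasi-Banach spaces, under pointwise hypotheses on the family.

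The purpose of this note is to simplify the proof. The argument in \cite{GO}, which is the only one we know in this generality, replaces each input $f$ by a nearby combination of bump functions with disjoint supports, following an idea of Calder\'on and Torchinsky \cite{CT}. Removing the error then requires a separate continuity estimate for $T_\theta$. All this is done twice: by duality when $\min(q_0,q_1)>1$, and otherwise by log-subharmonic functions, Banach-valued analyticity and a lemma of Stein and Weiss \cite{SW}. We make two changes.

First, we let the bumps overlap. We keep $f$ itself and discretize only the multiplier in Thorin's family $f|f|^{\beta(z-\theta)}$. The resulting family equals $f$ at $z=\theta$, so there is no error to remove.

Second, we measure the output through the Gibbs variational formula
\begin{equation}\label{gibbs}
\log\|u\|_{L^q}=\sup_\rho\Big\{\int\rho\log|u|\,d\mu-\frac1q\int\rho\log\rho\,d\mu\Big\},
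\end{equation}
where $\rho$ runs over suitable probability densities. This formula holds for all $0<q\le\infty$, and the expression in braces is affine in $1/q$. So a single density, independent of $z$, serves at $\theta$ and on both edges of the strip. Averaging over finite partitions then reduces the problem to scalar analytic functions. What we need of \eqref{gibbs} is proved along the way.

The ingredients are classical. Subharmonicity as a substitute for duality in interpolation goes back to Calder\'on and Zygmund \cite{CZ}; for analytic families see \cite{SW} and Cwikel and Sagher \cite{CS}. Carlen and Cordero-Erausquin \cite{CC} used entropy duality of the type \eqref{gibbs} for Brascamp-Lieb inequalities. Liu, Courtade, Cuff and Verd\'u \cite[Proposition 10]{LCCV} observed that the exponents enter the entropic form linearly, and recovered in this way the Riesz-Thorin theorem for nonnegative kernels. Here that observation is combined with analyticity, and no positivity is assumed.

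Section \ref{sec2} contains the two lemmas, and Section \ref{sec3} deduces the theorem. Hirschman's inequality is proved in Section \ref{sec4} (Appendix). No result of \cite{GO} is used.

\section{Preliminary results}\label{sec2}

In this section $(X,d)$ is a metric space and $\mu$ is a positive measure on a $\sigma$-algebra containing the Borel sets. We assume:
\begin{enumerate}
\item[(i)] every ball $B(x,r)$ has finite measure;
\item[(ii)] $\mu(D)=\sup\{\mu(K):K\subset D,\ K\text{ compact}\}$ whenever $\mu(D)<\infty$.
\end{enumerate}
These are the assumptions of \cite{GO}, except that we omit outer regularity. By (i), compact sets have finite measure. We write $\Cc(X)$ for the complex continuous functions with compact support, and $L^1_{\loc}(X)$ for the measurable functions that are integrable on every compact set. We fix $0<\theta<1$ and use the conventions $1/\infty=0$, $\log0=-\infty$ and $e^{-\infty}=0$.

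The first lemma takes care of the inputs.

\begin{lemma}\label{input}
Let $0<p_0,p_1\le\infty$ and $1/p=(1-\theta)/p_0+\theta/p_1$. Put $\alpha_j=p/p_j$ if $p<\infty$ and $\alpha_j=1$ if $p=\infty$, so that
\begin{equation}\label{alpha}
(1-\theta)\alpha_0+\theta\alpha_1=1 .
\end{equation}
For $f\in\Cc(X)$ and $\ve>0$ there are $v_k\in\Cc(X)$, $k\in\ZZ$, all but finitely many of them zero, such that
\[
f_z=\sum_k e^{k\ve(z-\theta)}\,v_k
\]
satisfies $f_\theta=f$ and
\begin{equation}\label{inputbound}
\|f_{j+iy}\|_{L^{p_j}}\le e^{\ve}\big(\|f\|_{L^p}+\ve\big)^{\alpha_j},\qquad j=0,1,\quad y\in\RR .
\end{equation}
\end{lemma}

\begin{proof}
The set $E=\supp f$ has finite measure, so there is $\delta>0$ with $\||f|+\delta\|_{L^p(E)}\le\|f\|_{L^p}+\ve$. Define
\[
g=(\alpha_1-\alpha_0)\log(|f|+\delta),\qquad
\varphi_k=\max\big(0,\,1-|g/\ve-k|\big),\qquad v_k=\varphi_kf .
\]
Since $g$ is bounded and continuous, the $\varphi_k$ are continuous and only finitely many are nonzero. They sum to $1$, so $f_\theta=f$. Where $\varphi_k\ne0$ we have $|k\ve-g|<\ve$, and \eqref{alpha} gives $(j-\theta)(\alpha_1-\alpha_0)=\alpha_j-1$. Hence
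\[
|f_{j+iy}|\le e^{\ve}e^{(j-\theta)g}|f|
=e^{\ve}(|f|+\delta)^{\alpha_j-1}|f|
\le e^{\ve}(|f|+\delta)^{\alpha_j}\chi_E .
\]
Taking $L^{p_j}$ norms yields \eqref{inputbound}.
\end{proof}

Let $\St=\{z\in\CC:0<\real z<1\}$ and
\[
\Omega(x,y)=\frac12\,\frac{\sin(\pi x)}{\cosh(\pi y)+\cos(\pi x)},\qquad 0<x<1,\quad y\in\RR .
\]
The harmonic measure $\omega$ of $\St$ at the point $\theta$ is given by
\[
\int_{\partial\St}\psi\,d\omega=\int_{-\infty}^{\infty}\big[\Omega(1-\theta,y)\,\psi(iy)+\Omega(\theta,y)\,\psi(1+iy)\big]\,dy .
\]
Since $\int_\RR\Omega(x,y)\,dy=x$, it assigns mass $1-\theta$ to the left edge and $\theta$ to the right edge. Moreover, $e^{\gamma|\imag\zeta|}$ is $\omega$-integrable when $\gamma<\pi$. We use the following inequality of Hirschman \cite{Hirschman}.

\begin{proposition}\label{hirschman}
Let $h:\overline\St\to\CC$ be continuous, and analytic in $\St$. If $\log|h(z)|\le Ce^{\gamma|\imag z|}$ on $\overline\St$ for some $C>0$ and $0\le\gamma<\pi$, then
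\[
\log|h(\theta)|\le\int_{\partial\St}\log|h|\,d\omega .
\]
\end{proposition}

We call a map $F:\overline\St\to L^1_{\loc}(X)$ \emph{admissible} if
\begin{enumerate}
\item[(a)] $z\mapsto\int_XF(z)\,w\,d\mu$ is continuous on $\overline\St$ and analytic in $\St$, for every bounded measurable $w$ with compact support;
\item[(b)] for some $0\le\gamma<\pi$ and every compact $K$, there is $C_K>0$ such that $\log\|F(z)\|_{L^1(K)}\le C_Ke^{\gamma|\imag z|}$ on $\overline\St$.
\end{enumerate}
The second lemma takes care of the output.

\begin{lemma}\label{output}
Let $0<q_0,q_1\le\infty$ and $1/q=(1-\theta)/q_0+\theta/q_1$. Let $F$ be admissible, and let $A:\partial\St\to[0,\infty)$ be a Borel function with $\log^+A\in L^1(\omega)$ and
\[
\|F(j+iy)\|_{L^{q_j}}\le A(j+iy),\qquad j=0,1,\quad y\in\RR .
\]
Then
\[
\|F(\theta)\|_{L^q}\le\exp\int_{\partial\St}\log A\,d\omega .
\]
\end{lemma}

\begin{proof}
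Write $u=F(\theta)$. It suffices to show that $\log\lambda\le\int\log A\,d\omega$ whenever $0<\lambda<\|u\|_{L^q}$.

\medskip\noindent\textbf{Step 1: The density.}
There are a compact set $K$ and a measurable function $\rho>0$ on $K$ such that
\begin{equation}\label{density}
\int_K\rho\,d\mu=1,\qquad \log\rho\text{ is bounded},\qquad |u|\ge\lambda\rho^{1/q}\ \text{ on }K .
\end{equation}
Indeed, let $q<\infty$ and fix $x_0\in X$. For $N$ large, the integral of $|u|^q$ over $B(x_0,N)\cap\{1/N\le|u|\le N\}$ exceeds $\lambda^q$. By (i) and (ii) the same is true over some compact subset $K$ of this set, and we take $\rho=|u|^q/\int_K|u|^q\,d\mu$. If $q=\infty$, take a compact $K\subset\{|u|>\lambda\}$ of positive measure and $\rho=1/\mu(K)$.

On $K$ define
\[
d\nu=\rho\,d\mu,\qquad H=\int_K\log\rho\,d\nu,\qquad G(z)=F(z)/u .
\]
Then $\nu$ is a probability measure, $H$ is finite and $G(\theta)=1$. Since $\rho/u$ is bounded on $K$, condition (b) gives
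\begin{equation}\label{growth}
\log\|G(z)\|_{L^1(\nu)}\le Ce^{\gamma|\imag z|},\qquad z\in\overline\St .
\end{equation}

\medskip\noindent\textbf{Step 2: The edges.}
Let $\zeta=j+iy$. For a probability measure the geometric mean is at most every $L^r$ norm, $0<r\le\infty$, by Jensen's inequality. Thus
\[
\int_K\log\big(|F(\zeta)|\rho^{-1/q_j}\big)\,d\nu
\le\log\big\|F(\zeta)\rho^{-1/q_j}\big\|_{L^{q_j}(\nu)}
=\log\|F(\zeta)\|_{L^{q_j}(K,\mu)} .
\]
By \eqref{density} we have $|G(\zeta)|\le\lambda^{-1}|F(\zeta)|\rho^{-1/q}$, and therefore
\begin{equation}\label{edges}
\int_K\log|G(\zeta)|\,d\nu\le\log A(\zeta)-\log\lambda+\Big(\frac1{q_j}-\frac1q\Big)H .
\end{equation}

\medskip\noindent\textbf{Step 3: Averaging.}
For $n\ge1$, split $K$ into finitely many Borel sets of diameter at most $1/n$, and discard those of measure zero. Let $P_n$ replace a function on each piece by its $\nu$-average there. Then $P_n$ is a contraction on $L^1(\nu)$, and $P_n\phi\to\phi$ in $L^1(\nu)$ for every $\phi\in L^1(\nu)$. The convergence is clear for continuous $\phi$. Such functions are dense by (ii), since $\max(0,1-k\dist(\cdot,D))\to\chi_D$ as $k\to\infty$ for compact $D$.

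On a piece $Q$, the value of $P_nG(z)$ is
\[
h_Q(z)=\frac1{\nu(Q)}\int_QF(z)\,\frac\rho u\,d\mu .
\]
By (a) and \eqref{growth}, Proposition \ref{hirschman} applies to $h_Q$, and $h_Q(\theta)=1$. Hence $\int\log|h_Q|\,d\omega\ge0$. Multiplying by $\nu(Q)$ and summing over the pieces, we get
\[
\int_{\partial\St}\Phi_n\,d\omega\ge0,\qquad\text{where}\quad
\Phi_n(\zeta)=\int_K\log|P_nG(\zeta)|\,d\nu .
\]
Jensen's inequality gives $\Phi_n(\zeta)\le\log\|G(\zeta)\|_{L^1(\nu)}$. By \eqref{growth} the $\Phi_n$ thus have a common $\omega$-integrable majorant, and Fatou's lemma yields
\begin{equation}\label{fatou}
\int_{\partial\St}\limsup_{n\to\infty}\Phi_n\,d\omega\ge0 .
\end{equation}
For $\delta>0$ the function $\log(|\cdot|+\delta)$ is Lipschitz on $\CC$. Since $P_nG(\zeta)\to G(\zeta)$ in $L^1(\nu)$, it follows that
\[
\limsup_{n\to\infty}\Phi_n(\zeta)\le\int_K\log\big(|G(\zeta)|+\delta\big)\,d\nu .
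\]
As $\delta\downarrow0$, the right side decreases to the left side of \eqref{edges}. We may therefore insert the bound \eqref{edges} into \eqref{fatou}, and we obtain
\[
0\le\int_{\partial\St}\log A\,d\omega-\log\lambda+\Big(\frac{1-\theta}{q_0}+\frac\theta{q_1}-\frac1q\Big)H .
\]
The coefficient of $H$ is zero, which completes the proof.
\end{proof}

\section{The multilinear interpolation theorem}\label{sec3}

Let $(X_j,d_j,\mu_j)$, $0\le j\le m$, be metric measure spaces satisfying (i) and (ii). The following definition and theorem are those of \cite[Section 3]{GO}.

\begin{definition}\label{family}
Let $T_z:\Cc(X_1)\times\cdots\times\Cc(X_m)\to L^1_{\loc}(X_0)$, $z\in\overline\St$, be $m$-linear operators. They form an \emph{analytic family} if
\[
z\mapsto\int_{X_0}T_z(f^1,\dots,f^m)\,w\,d\mu_0
\]
is continuous on $\overline\St$ and analytic in $\St$, for all $f^\kappa\in\Cc(X_\kappa)$ and all bounded measurable $w$ with compact support. The family has \emph{admissible growth} if there are $0\le\gamma<\pi$ and $1\le s\le\infty$ such that, for all $f^\kappa\in\Cc(X_\kappa)$ and all compact $K\subset X_0$,
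\[
\log\|T_z(f^1,\dots,f^m)\|_{L^s(K)}\le C(f^1,\dots,f^m,K)\,e^{\gamma|\imag z|},\qquad z\in\overline\St .
\]
\end{definition}

\begin{theorem}\label{main}
Let $\{T_z\}$ be an analytic family of admissible growth. Let $0<\theta<1$, $0<q_0,q_1\le\infty$ and $0<p_0^\kappa,p_1^\kappa\le\infty$ for $1\le\kappa\le m$, and set
\[
\frac1{p^\kappa}=\frac{1-\theta}{p_0^\kappa}+\frac\theta{p_1^\kappa},\qquad
\frac1q=\frac{1-\theta}{q_0}+\frac\theta{q_1}.
\]
Let $B_0,B_1>0$, and let $M_0,M_1$ be continuous functions on $\RR$ with $0\le M_j(y)\le\exp(c\,e^{\tau|y|})$ for some $c\ge0$ and $0\le\tau<\pi$. Assume that
\begin{equation}\label{hyp}
\|T_{j+iy}(f^1,\dots,f^m)\|_{L^{q_j}(X_0)}\le B_jM_j(y)\prod_{\kappa=1}^m\|f^\kappa\|_{L^{p_j^\kappa}(X_\kappa)}
\end{equation}
for $j=0,1$, all $y\in\RR$ and all $f^\kappa\in\Cc(X_\kappa)$. Then, for all such $f^\kappa$,
\[
\|T_\theta(f^1,\dots,f^m)\|_{L^q(X_0)}\le B_0^{1-\theta}B_1^\theta\,M(\theta)\prod_{\kappa=1}^m\|f^\kappa\|_{L^{p^\kappa}(X_\kappa)},
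\]
where
\[
M(\theta)=\exp\int_{-\infty}^\infty\big[\Omega(1-\theta,y)\log M_0(y)+\Omega(\theta,y)\log M_1(y)\big]\,dy .
\]
\end{theorem}

\begin{proof}
Fix $\ve>0$. Apply Lemma \ref{input} to each $f^\kappa$, obtaining $f_z^\kappa$, $v_k^\kappa$ and $\alpha_j^\kappa$, and put
\[
F(z)=T_z(f_z^1,\dots,f_z^m)
=\sum_{k_1,\dots,k_m}e^{(k_1+\dots+k_m)\ve(z-\theta)}\,T_z(v^1_{k_1},\dots,v^m_{k_m}).
\]
Each map $z\mapsto T_z(v^1_{k_1},\dots,v^m_{k_m})$ is admissible, by Definition \ref{family} and the embedding $L^s(K)\subset L^1(K)$. The sum is finite, and its coefficients are entire and bounded on $\overline\St$. Hence $F$ is admissible. By \eqref{hyp} and \eqref{inputbound}, Lemma \ref{output} applies with
\[
A(j+iy)=e^{m\ve}B_jM_j(y)\prod_{\kappa=1}^m\big(\|f^\kappa\|_{L^{p^\kappa}}+\ve\big)^{\alpha_j^\kappa};
\]
here $\log^+A\in L^1(\omega)$ because $\tau<\pi$. Now $F(\theta)=T_\theta(f^1,\dots,f^m)$, and the two edges have masses $1-\theta$ and $\theta$. Using \eqref{alpha}, we find
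\[
\|T_\theta(f^1,\dots,f^m)\|_{L^q}\le e^{m\ve}B_0^{1-\theta}B_1^\theta\,M(\theta)\prod_{\kappa=1}^m\big(\|f^\kappa\|_{L^{p^\kappa}}+\ve\big).
\]
Letting $\ve\to0$ proves the theorem.
\end{proof}

We close with two further points of comparison with \cite{GO}. The proof never tests against $\Cc(X_0)$, and the only compactly supported continuous functions it constructs are multiples of the given inputs. It therefore needs no local compactness, and applies even when $\Cc(X_0)=\{0\}$. The second point concerns the boundary of the strip.

\begin{remark}
\upshape
The averaging in Step 3 accounts for the fact that $F$ is only weakly continuous up to $\partial\St$. On $X=[0,1]$, let $F(z)(x)=e^{-x/z}$ for $z\ne0$, and $F(0)=0$. Then $|F|\le1$ and $|\int_a^bF(z)\,dx|\le2|z|$ for $0\le a<b\le1$, so $F$ is admissible. Yet $|F(iy)|=1$ for every $y\ne0$. Thus neither $\int\log|F(z)|\,dx$ nor $\int|F(z)|^r\,dx$, $r>0$, is upper semicontinuous at $z=0$. A three lines lemma for continuous functions cannot be applied to such integrals without an additional argument; this concerns, in particular, the function $G$ in Case II of the proof in \cite{GO}. The averages $h_Q$, by contrast, are continuous on $\overline\St$ by hypothesis.
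\end{remark}

\section{Appendix: Hirschman's inequality on the strip}\label{sec4}

For completeness we recall the standard reduction of Proposition \ref{hirschman} to Jensen's formula in the disc.

\begin{proof}[Proof of Proposition \ref{hirschman}]
Choose $\gamma<a<\pi$, and for $\eta>0$ put
\[
h_\eta(z)=h(z)\exp\big(-\eta\cos(a(z-\tfrac12))\big).
\]
For $z=x+iy\in\overline\St$ we have $\real\cos(a(z-\tfrac12))\ge\cos(a/2)\cosh(ay)>0$. Thus $|h_\eta|\le|h|$, and $h_\eta\to0$ uniformly in $x$ as $|y|\to\infty$. The map
\[
\sigma(z)=\frac{e^{i\pi z}-e^{i\pi\theta}}{e^{i\pi z}-e^{-i\pi\theta}}
\]
is conformal from $\St$ onto the unit disc, and $\sigma(\theta)=0$. It is a homeomorphism of $\overline\St$ onto the closed disc minus two points, which correspond to the ends of the strip. Also,
\[
|\sigma'(iy)|=2\pi\,\Omega(1-\theta,y),\qquad|\sigma'(1+iy)|=2\pi\,\Omega(\theta,y),
\]
so $\sigma$ carries $\omega$ to normalized arc length. The function $h_\eta\circ\sigma^{-1}$ is analytic in the disc and extends continuously to its closure. Jensen's formula on circles of radius $r<1$, followed by Fatou's lemma as $r\to1$, gives
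\[
\log|h_\eta(\theta)|\le\int_{\partial\St}\log|h_\eta|\,d\omega\le\int_{\partial\St}\log|h|\,d\omega .
\]
Now let $\eta\to0$.
\end{proof}

\end{document}
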